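\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue!40!black,citecolor=red!70!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Greedy}{\textup{\textsc{GreedySelectionRule}}}
\newcommand{\Learn}{\textup{\textsc{LearnChain}}}

\title{A Short Proof of Tight Sample Complexity for\\ Matroid Online Contention Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online Contention Resolution Schemes (OCRS) are a standard route to Prophet Inequalities, including when the distributions can only be sampled. For matroids of rank $\rho$, Feldman, Svensson, and Zenklusen (2025) gave an OCRS that is $(1/4-\eps)$-selectable against the almighty adversary and takes $O(\log\rho\cdot\log^2\log\rho)$ samples. It learns a chain of sets one link at a time, and most of its analysis goes into controlling estimation errors.

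We obtain the same selectability from at most $\eps^{-2}\ln\rho$ samples, with a short and elementary proof. For fixed $\eps$, this meets the known $\Omega(\log\rho)$ lower bound. The algorithm estimates nothing. Every element has a level, each sample moves the elements that it blocks up by one level, and the process stops at a uniformly random time. The analysis rests on one rank inequality and one potential function.
\end{abstract}

\section{Introduction}

In a prophet inequality, independent random values are revealed one after another, and each must be taken or passed over on the spot. If only one value may be taken, an online rule can secure half of the expected maximum~\cite{KS78}. Kleinberg and Weinberg~\cite{KW12} proved that the factor $1/2$ survives when any independent set of a matroid may be taken. Both results assume that the distributions are known. Azar, Kleinberg, and Weinberg~\cite{AKW14} asked what can be done when one merely has a few samples from them.

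Online Contention Resolution Schemes (OCRS), due to Feldman, Svensson, and Zenklusen~\cite{FSZ21}, isolate the combinatorial part of such problems. Let $M=(N,\mathcal I)$ be a matroid with $n$ elements and rank $\rho\ge1$, and let $x$ be a point of its polytope $P_M$, the convex hull of the indicator vectors of independent sets. Each element $e$ is \emph{active} independently with probability $x_e$. We write $R(x)$ for the set of active elements and $\D(x)$ for its distribution. The active elements arrive one at a time. An OCRS irrevocably accepts or rejects each of them, and the accepted set has to stay independent. The scheme is \emph{$c$-selectable} if every element, conditioned on being active, is accepted with probability at least $c$. A \emph{sample-based} OCRS is given an independence oracle for $M$ and independent samples from $\D(x)$, but not $x$ itself. The arrival order is picked by the \emph{almighty adversary}, who sees $R(x)$, the samples, and all random choices of the scheme.

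For known $x$, a $1/4$-selectable scheme appears in~\cite{FSZ21}. Fu, Lu, Tang, Wu, Wu, and Zhang~\cite{FLT24} reached selectability $1/4-\eps$ with $O_\eps(\log^4 n)$ samples. Feldman, Svensson, and Zenklusen~\cite[Theorem~1.1]{FSZ25} then brought this number down to $O_\eps(\log\rho\cdot\log^2\log\rho)$, which to our knowledge is the best bound so far. We give a much simpler proof of their theorem, and the proof also removes the $\log^2\log\rho$ factor.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized sample-based OCRS that is $(1/4-\eps)$-selectable against the almighty adversary on every matroid of rank $\rho\geq 1$. It uses at most $\eps^{-2}\ln\rho$ samples and runs in time polynomial in $n$ and $1/\eps$.
\end{theorem}

For fixed $\eps<1/4$, the dependence on $\rho$ is optimal, since there are matroids on which any constant selectability requires $\Omega(\log\rho)$ samples (\cite{FLT24}; see also~\cite[Section~1]{FSZ25}). Combined with the reduction of~\cite{FLT24}, which costs $O_\eps(\log n)$ further samples, Theorem~\ref{thm:main} gives a $(1/4-\eps)$-competitive Matroid Prophet Inequality against the almighty adversary from $O_\eps(\log n)$ samples in total.

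Prophet inequalities themselves have recently seen much progress. One sample suffices for the ratio $1/2$ if the order is fixed in advance~\cite{ABH26}, and for a very small constant ratio against the almighty adversary~\cite{Ope26}. With known distributions, the ratio $1/2$ is attainable against that adversary as well~\cite{ABHM26}. These results concern total value and do not give the per-element guarantee of an OCRS. Dughmi, Livanos, and Nuti~\cite{DLN26} study sample-based contention resolution for uniform matroids under weaker adversaries.

Several of our ingredients come from earlier work. Chains and their greedy rule are from~\cite{FSZ21}. The idea of stopping at a random time, and asking only that the chain be good on average, is used in~\cite{FSZ25}. Our potential is a close relative of the one in~\cite[Section~4.2]{FSZ25}, which bounds the sampling error within a single link by counting how many samples span each element. The new step is to let such counters \emph{define} the chain. The resulting argument follows the pattern of multiplicative weights~\cite{AHK12} combined with an online-to-batch conversion (see, e.g.,~\cite{CCG04}). The proof below is self-contained and uses only basic properties of matroid rank.

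\paragraph{Outline.}
Section~\ref{sec:chains} recalls how a chain gives an OCRS. Section~\ref{sec:samples} presents the algorithm and derives Theorem~\ref{thm:main} from a bound on the expected level of an element. Section~\ref{sec:levels} proves this bound.

\section{OCRS via Spanning Chains}\label{sec:chains}

Let $r$ be the rank function of $M$, and let $\spn(U)=\{e\in N: r(U\cup\{e\})=r(U)\}$. Recall that rank and span are monotone, that $r(\spn(U))=r(U)$, and that $r(U\cup W)\le r(U)+|W|$. Every $y\in P_M$ satisfies $y(U):=\sum_{e\in U}y_e\le r(U)$. In particular, loops are never active, so we delete them and assume that all singletons are independent.

It is convenient to describe a nested family of sets by recording how deep each element lies in it.

\begin{definition}[spanning chain]
A \emph{spanning chain}, or \emph{chain} for short, is a function $\ell\colon N\to\mathbb Z_{\ge0}$. We call $\ell(e)$ the \emph{level} of $e$. The sets $C_i=\{e\in N:\ell(e)\ge i\}$, which satisfy $N=C_0\supseteq C_1\supseteq\cdots$, are the \emph{links} of $\ell$.
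\end{definition}

\begin{definition}[blocking]
Let $e$ have level $i$ in the chain $\ell$. A set $S\subseteq N$ \emph{blocks} $e$ in $\ell$ if
\[
e\in\spn\bigl(C_{i+1}\cup(S\cap C_i)\bigr).
\]
\end{definition}

Thus, room is reserved for all elements above $e$, whether or not they are in $S$, and the elements below $e$ are ignored. Blocking is monotone: if $S$ blocks $e$, then so does every superset of $S$. In these terms, the selection rule of~\cite{FSZ21} reads as follows.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\Greedy$(\ell)$: When an element $e$ is offered, accept it if and only if the set of elements accepted so far does not block $e$ in $\ell$.
\end{mdframed}

The rule performs well when no element is likely to be blocked. The next definition and theorem make this precise. They are slight variants of those in~\cite[Section~2]{FSZ25}.

\begin{definition}[$c$-balanced random chain]
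A random chain $\ell$ is \emph{$c$-balanced} for $y\in P_M$ if, for $R\sim\D(y)$ independent of $\ell$,
\[
\Pr[R\text{ blocks }e\text{ in }\ell]\le 1-c\qquad\forall e\in N.
\]
\end{definition}

\begin{theorem}\label{thm:ocrs}
Let $\lambda\in[0,1]$. Given a random chain $\ell$ that is $c$-balanced for $\lambda x$ and independent of $R(x)$, one obtains a $\lambda c$-selectable OCRS against the almighty adversary, with no further access to $x$.
\end{theorem}

\begin{proof}
Before the first arrival, put each element into a set $K$ independently with probability $\lambda$. Offer the active elements of $K$ to \Greedy$(\ell)$ as they arrive, and reject all others. The offered set $R=R(x)\cap K$ has distribution $\D(\lambda x)$ and is independent of $\ell$.

To check feasibility, list the accepted elements by decreasing level, breaking ties by arrival time. Consider an accepted element $e$ of level $i$, and let $A$ be the set accepted before $e$ arrived. All predecessors of $e$ in the list lie in $C_{i+1}\cup(A\cap C_i)$, and this set does not span $e$. So each element of the list increases the rank, and the accepted set is independent.

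For selectability, fix $e$ and let $\mathcal E$ be the event that $R\setminus\{e\}$ does not block $e$ in $\ell$. By monotonicity, $\Pr[\mathcal E]\ge c$. Since $\mathcal E$ depends only on $\ell$ and $R\setminus\{e\}$, the three events $\mathcal E$, $\{e\in K\}$, and $\{e\in R(x)\}$ are mutually independent. If all three occur, then $e$ is accepted under \emph{every} arrival order, because the set accepted before $e$ is contained in $R\setminus\{e\}$. Hence, conditioned on being active, $e$ is accepted with probability at least $\lambda c$.
\end{proof}

\section{Learning a Chain from Samples}\label{sec:samples}

It remains to produce a balanced random chain. The schemes of~\cite{FLT24,FSZ25} finish one link before starting the next. To do so, they repeatedly estimate spanning probabilities and compare them with a threshold, and they must then show that neither the estimation errors nor the way the iterations are cut off does much harm.

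We work on all links at once and treat each sample as a trial run of the current chain. Every element that is blocked in the trial is promoted by one level. The level of an element then plays two roles: it is the element's position in the chain, and it is the number of trials in which the element was blocked. So if levels grow slowly, then no element is blocked often.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\Learn$(M,\lambda,\eps)$:
\begin{enumerate}
\item Let $k=\lfloor\eps^{-2}\ln\rho\rfloor$, and pick $\bar t$ uniformly at random from $\{0,1,\dots,k\}$.
\item Let $\ell_0(e)=0$ for all $e\in N$.
\item For $t=1,\dots,\bar t$: take a fresh sample from $\D(x)$, keep each of its elements independently with probability $\lambda$, and call the result $S_t$. For all $e\in N$, set
\[
\ell_t(e)=
\begin{cases}
\ell_{t-1}(e)+1&\text{if $S_t$ blocks $e$ in $\ell_{t-1}$,}\\
\ell_{t-1}(e)&\text{otherwise.}
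\end{cases}
\]
\item Return $\ell_{\bar t}$.
\end{enumerate}
\end{mdframed}

For the analysis, let the loop continue forever. Then $S_1,S_2,\dots$ are independent with distribution $\D(\lambda x)$, every $\ell_t$ is defined, and $\bar t$ is independent of all of them. The following proposition, proved in Section~\ref{sec:levels}, says that levels grow at a rate of about $\lambda$ at most, up to an additive term that is logarithmic in the rank.

\begin{proposition}\label{prop:levels}
Let $x\in P_M$, $\lambda\in[0,1]$, and $\eps>0$. For every $e\in N$ and every integer $T\ge0$,
\[
\E[\ell_T(e)]\le(1+\eps)\Bigl(\lambda T+\frac{\ln\rho}{\eps}\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<1/4$, as otherwise the scheme can reject everything. Run \Learn{} with $\lambda=1/2$. Fix $e\in N$, and let $R\sim\D(\lambda x)$ be independent of the run. For each $t$, the pairs $(\ell_t,R)$ and $(\ell_t,S_{t+1})$ have the same distribution. Therefore,
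\[
\Pr[R\text{ blocks }e\text{ in }\ell_{\bar t}]
=\frac1{k+1}\sum_{t=0}^{k}\Pr[S_{t+1}\text{ blocks }e\text{ in }\ell_t]
=\frac{\E[\ell_{k+1}(e)]}{k+1}
\le(1+\eps)(\lambda+\eps).
\]
The second equality holds because the level of $e$ counts the rounds in which $e$ was blocked. The inequality follows from Proposition~\ref{prop:levels} and $k+1\ge\eps^{-2}\ln\rho$. Since $(1+\eps)(1/2+\eps)\le 1/2+2\eps$, the output is $(1/2-2\eps)$-balanced for $x/2$, and Theorem~\ref{thm:ocrs} turns it into a $(1/4-\eps)$-selectable OCRS.

The scheme uses $\bar t\le\eps^{-2}\ln\rho$ samples. It performs at most $(k+1)n$ blocking tests, including those of the online phase, and each test takes $O(n)$ independence queries with the matroid greedy algorithm. Hence it runs in polynomial time.
\end{proof}

\section{Bounding the Levels}\label{sec:levels}

We now prove Proposition~\ref{prop:levels}. A single sample may promote a huge number of elements, so counting promotions is of no use. However, each sampled element can add at most one to the \emph{rank} of one link. This suggests the following potential for a chain $\ell$ with links $C_0,C_1,\dots$:
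\[
\Phi(\ell):=\rho+\eps\sum_{i\ge0}(1+\eps)^i\,r(C_{i+1}).
\]
Only finitely many terms are nonzero. The value $\Phi(\ell)$ is the largest weight of an independent set when each element $e$ weighs $(1+\eps)^{\ell(e)}$. We need only the easy direction of this fact.

\begin{observation}\label{obs:weight}
For every chain $\ell$ and every $y\in P_M$, we have $\sum_{e\in N}y_e(1+\eps)^{\ell(e)}\le\Phi(\ell)$.
\end{observation}

\begin{proof}
Since $(1+\eps)^{\ell(e)}=1+\eps\sum_{0\le i<\ell(e)}(1+\eps)^i$, the left-hand side equals
\[
y(N)+\eps\sum_{i\ge0}(1+\eps)^i\,y(C_{i+1}).
\]
Now apply $y(U)\le r(U)$ to each term.
\end{proof}

\begin{lemma}\label{lem:growth}
For every $t\ge1$, we have $\E[\Phi(\ell_t)\mid\ell_{t-1}]\le(1+\eps\lambda)\,\Phi(\ell_{t-1})$.
\end{lemma}

\begin{proof}
Fix $\ell=\ell_{t-1}$, and write $S=S_t$. Let $C_i$ and $C_i'$ denote the links of $\ell$ and $\ell_t$, respectively. For $i\ge0$, an element of $C'_{i+1}$ either was in $C_{i+1}$ already, or had level $i$ and was blocked by $S$. In both cases it is spanned by $C_{i+1}\cup(S\cap C_i)$. Consequently,
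\[
r(C'_{i+1})\le r\bigl(C_{i+1}\cup(S\cap C_i)\bigr)\le r(C_{i+1})+|\{e\in S:\ell(e)=i\}|.
\]
Multiplying by $\eps(1+\eps)^i$ and summing over $i\ge0$ gives
\[
\Phi(\ell_t)\le\Phi(\ell)+\eps\sum_{e\in S}(1+\eps)^{\ell(e)}.
\]
The set $S$ is independent of $\ell$ and contains each element $e$ with probability $\lambda x_e$. So the last sum has expectation $\lambda\sum_{e\in N}x_e(1+\eps)^{\ell(e)}$, which is at most $\lambda\Phi(\ell)$ by Observation~\ref{obs:weight}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
The indicator vector of $\{e\}$ lies in $P_M$, so Observation~\ref{obs:weight} gives $(1+\eps)^{\ell_T(e)}\le\Phi(\ell_T)$. By Jensen's inequality, Lemma~\ref{lem:growth}, and $\Phi(\ell_0)=\rho$,
\[
(1+\eps)^{\E[\ell_T(e)]}\le\E\bigl[(1+\eps)^{\ell_T(e)}\bigr]\le\E[\Phi(\ell_T)]\le\rho\,(1+\eps\lambda)^T.
\]
Taking logarithms yields $\E[\ell_T(e)]\cdot\ln(1+\eps)\le\ln\rho+\eps\lambda T$. The proposition follows from $\ln(1+\eps)\ge\eps/(1+\eps)$.
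\end{proof}

\begin{thebibliography}{ABHM26}

\bibitem[ABH+26]{ABH26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla.
As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet.
arXiv:2611.08869, 2026.

\bibitem[ABHM26]{ABHM26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
arXiv:2611.30933, 2026.

\bibitem[AHK12]{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: A meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem[AKW14]{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{Proceedings of SODA}, 2014.

\bibitem[CCG04]{CCG04}
N.~Cesa-Bianchi, A.~Conconi, and C.~Gentile.
On the generalization ability of on-line learning algorithms.
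\emph{IEEE Transactions on Information Theory}, 50(9):2050--2057, 2004.

\bibitem[DLN26]{DLN26}
S.~Dughmi, V.~Livanos, and P.~Nuti.
Optimal contention resolution from samples.
arXiv:2611.08673, 2026.

\bibitem[FLT+24]{FLT24}
H.~Fu, P.~Lu, Z.~G. Tang, H.~Wu, J.~Wu, and Q.~Zhang.
Sample-based matroid prophet inequalities.
In \emph{Proceedings of EC}, 2024. arXiv:2406.12799.

\bibitem[FSZ21]{FSZ21}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian selection problems.
\emph{SIAM Journal on Computing}, 50(2):255--300, 2021.

\bibitem[FSZ25]{FSZ25}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Nearly tight sample complexity for matroid online contention resolution.
arXiv:2507.09507, 2025.

\bibitem[KS78]{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, pages 197--266. Dekker, 1978.

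\bibitem[KW12]{KW12}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In \emph{Proceedings of STOC}, 2012.

\bibitem[Ope26]{Ope26}
OpenAI.
One sample suffices for matroid prophet inequalities against an almighty adversary.
Preprint, \texttt{github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
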